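# Exact limits and phase-only switching of multipartite entanglement and Einstein-Podolsky-Rosen steering in squeezed optomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase of a squeezed reservoir has been proposed as a switch for entanglement and Einstein-Podolsky-Rosen (EPR) steering in a whispering-gallery resonator with two mechanical modes. Here we solve this linearized model for any number $N$ of high-$Q$ mechanical modes, at any coupling and squeezing, without the rotating-wave approximation. The steady state is exactly a pure Gaussian state mixed with a product state on balanced beam splitters. Hence no group of modes can steer another with Gaussian measurements. Extensions to finite damping show that the steering reported for this model is inconsistent with its stated equations and parameters. We also find the sharp optomechanical entanglement ceiling $\ln[(4+e^{-4r})/(2+e^{-4r})]$ for a reservoir with squeezing $r$, and prove that the phase alone can switch between full separability and genuine tripartite entanglement. Finally, we remove the obstruction to steering by offsetting the coherent drive from half the pump frequency. In the resolved-sideband limit, the phase then switches between a fully separable state and genuine $N$-partite steering whose strength, in both directions across every cut, grows without bound with $r$. It also takes a mechanical pair through the no-way, one-way and two-way regimes.

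## I. Introduction

EPR steering is entanglement that can be verified when the devices of one party are untrusted [1]. It has a direction, and it is the resource behind one-sided device-independent cryptography [2]. Among many parties its strongest form is genuine multipartite steering, which excludes even mixtures of models that are unsteerable across different cuts [3]. Preparing such correlations in massive objects, and turning them on and off optically, is a natural goal for cavity optomechanics.

Squeezed light offers a control parameter for this purpose. Lü *et al.* showed that a phase-matched squeezed reservoir cancels the noise added by an intracavity parametric amplifier [4]. Jiao *et al.* applied this idea to the clockwise (CW) and counterclockwise (CCW) modes of a resonator coupled to two oscillators [5]. From numerical solutions they reported direction-dependent tripartite entanglement and a passage from no-way through one-way to two-way steering. Later proposals use magnon squeezing, spinning resonators or two parametric amplifiers [6], or pulsed closed-loop coupling [7]. All of these treat a few modes.

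Some analytic results are also known. For one oscillator and vacuum input, Ghobadi *et al.* found that the logarithmic negativity at the bistability threshold is at most $\ln(5/3)$ [8]. Massel has derived squeezing bounds from commutation relations [9]. Strong stationary entanglement can be engineered with several drive tones [10], or with one squeezed reservoir attached to a number-conserving lattice [11,12]. To our knowledge, the limits of the model of Ref. [5] have not been determined, and no phase-only switch between full separability and stationary genuine $N$-partite steering has been established.

In this paper we do both. We first solve the model of Ref. [5] and determine what it can and cannot produce. We then show that a change of operating frequencies gives the intended steering switch, for any $N$ and with unbounded contrast.

Several ideas come from earlier work. Steady states with a beam-splitter structure are familiar from the coherent quantum absorber and hidden time-reversal symmetry [13]. It is known that symmetric extensions and 50% loss obstruct nonlocality and steering [14]. Our last construction combines the lattices of Refs. [11,12] with the parametric squeezing transfer of Ref. [15], and our variance criteria follow Refs. [3,16].

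Section II gives the model and its solution, Sec. III the limits and the two switches, and Sec. IV a summary. The longer derivations are in the Appendices.

## II. Theoretical model and steady state

Each input direction addresses one circulating mode with its own squeezed reservoir. The CW and CCW cases therefore obey the same equations with different reservoir parameters. After the Bogoliubov transformation and linearization of Ref. [5], the Hamiltonian for $N$ oscillators is ($\hbar=1$)

$$
H=\frac{\Delta}{2}(X^2+Y^2)+\sum_{j=1}^N\frac{\omega_j}{2}(q_j^2+p_j^2)+\sum_{j<l}\lambda_{jl}q_jq_l-\sqrt2\,X\sum_j\Lambda_jq_j .\tag{1}
$$

Here $X,Y$ are the quadratures of the squeezed optical mode, and $\Delta$ is its effective detuning, called $\Delta_s$ in Ref. [5]. The enhanced couplings $\Lambda_j$ share one phase, which we have absorbed in the optical mode.

Optical loss adds $-\kappa X/2+\sqrt\kappa X_{\rm in}$ to $\dot X$, and likewise for $Y$. The input is white noise with covariance matrix (CM)

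$$
\Sigma=\frac12\begin{pmatrix}\cosh2r-\sinh2r\cos\phi&-\sinh2r\sin\phi\\-\sinh2r\sin\phi&\cosh2r+\sinh2r\cos\phi\end{pmatrix}.\tag{2}
$$

In the notation of Ref. [5], $\sinh^2r=N_s$, so phase matching means $r=0$. With the parametric pump off, $r$ and $\phi$ are those of the injected light.

Mechanical loss adds to $\dot p_j$ the term $-\gamma p_j$ and an independent white force of strength $2\gamma\bar n_j$. For $N=2$ this reproduces the moment equations of Ref. [5]. One may replace $\bar n_j$ by $\bar n_j+1/2$ throughout.

We take $\Delta>0$, which is necessary for stability when $\gamma=0$ (Appendix A), and define

$$
x_0=\frac{X}{\sqrt\Delta},\quad y_0=\frac{\Delta Y-\kappa X/2}{\sqrt\Delta},\quad x_j=\frac{q_j}{\sqrt{\omega_j}},\quad y_j=\sqrt{\omega_j}\,p_j .\tag{3}
$$

This transformation is canonical and acts on each mode separately, so it changes neither entanglement nor steering.

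Let $E$ project on the optical index $0$, and let $\Pi=I-E$. In the ordering $(x;y)$ the drift matrix is

$$
A=\begin{pmatrix}0&I\\-K&-\Gamma\end{pmatrix},\qquad \Gamma=\kappa E+\gamma\Pi .\tag{4}
$$

The symmetric matrix $K$ has entries

$$
K_{00}=k\equiv\Delta^2+\frac{\kappa^2}{4},\quad K_{0j}=-\Lambda_j\sqrt{2\Delta\omega_j},\quad K_{jj}=\omega_j^2,\quad K_{jl}=\lambda_{jl}\sqrt{\omega_j\omega_l}.
$$

We write $K_m$ for its mechanical block. The reservoir enters through

$$
L_\pm=\begin{pmatrix}\alpha&c_\pm\\c_\pm&\beta_\pm\end{pmatrix}=\frac12S_\pm\Sigma S_\pm^T,\qquad S_\pm=\frac1{\sqrt\Delta}\begin{pmatrix}1&0\\\pm\kappa/2&\Delta\end{pmatrix}.\tag{5}
$$

Since $\det S_\pm=1$, we have $\det L_\pm=1/16$. The stationary CM $V_\gamma$ solves

$$
AV_\gamma+V_\gamma A^T+D=0,\qquad D=2\kappa L_-\otimes E+\big[0\oplus2\gamma\,{\rm diag}(0,\omega_1\bar n_1,\dots,\omega_N\bar n_N)\big].\tag{6}
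$$

**Result 1.** *For $\gamma=0$ the system is stable exactly when $K>0$ and every eigenvector of $K$ has a nonzero optical component. Its stationary CM is then*

$$
V=W+L_-\otimes E+L_+\otimes\Pi,\qquad W=\begin{pmatrix}\beta_+K^{-1}&-c_+I\\-c_+I&\alpha K\end{pmatrix}.\tag{7}
$$

The proof is in Appendix A. At every such point, $V$ is also the limit of $V_\gamma$ as $\gamma\to0$ at fixed temperature.

In the eigenbasis of $K$, the matrix $2W$ splits into positive $2\times2$ blocks of determinant $1/4$, so it describes a pure state. Each $2L_\pm$ describes a pure single-mode state. Equation (7) is thus the state obtained by mixing every mode of the state $2W$ with its own independent ancilla on a 50:50 beam splitter.

We use the following measures, with $\Omega$ the symplectic form and vacuum variance $1/2$. For one mode against a group, at most one symplectic eigenvalue of the partially transposed CM lies below $1/2$ [17]. The logarithmic negativity is therefore $E_{\mathcal N}=\max(0,-\ln2\tilde\nu)$, where $\tilde\nu$ is the smallest one.

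The Gaussian steerability is $\mathcal S^{\mathcal A\to\mathcal B}=\sum_n\max(0,-\ln2\nu_n)$. The $\nu_n$ are the symplectic eigenvalues of the Schur complement of $V_{\mathcal A}$ in $V_{\mathcal{AB}}$ [18]. Steering by Gaussian measurements is impossible, and $\mathcal S^{\mathcal A\to\mathcal B}=0$, exactly when [1]

$$
V_{\mathcal{AB}}+\tfrac i2(0_{\mathcal A}\oplus\Omega_{\mathcal B})\ge0.\tag{8}
$$

A state is *genuinely multipartite entangled* if it is not a mixture of states each separable across some cut. It is *genuinely multipartite steerable* if its statistics are not a mixture of local-hidden-state models, taken over all cuts and both directions.

## III. Phase-selective entanglement and EPR steering

We first ask which kinds of steering Eq. (1) allows.

**Result 2.** *In the state (7), no set of modes $\mathcal A$ can steer a disjoint set $\mathcal B$ with Gaussian measurements, or with any two measurements of arbitrary type. This holds for all couplings and squeezing parameters.*

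For Gaussian measurements, let $L_{\mathcal A}$ and $L_{\mathcal B}$ be the direct sums of the local blocks in Eq. (7). The matrix in Eq. (8) equals

$$
\big(W+\tfrac i4\Omega\big)_{\mathcal{AB}}+\big[\big(L_{\mathcal A}-\tfrac i4\Omega_{\mathcal A}\big)\oplus\big(L_{\mathcal B}+\tfrac i4\Omega_{\mathcal B}\big)\big].\tag{9}
$$

Each term is nonnegative by the uncertainty relation for $2W$ or $2L_\pm$.

For arbitrary measurements, let $\mathcal A'$ be the unused beam-splitter outputs belonging to $\mathcal A$. Exchanging $\mathcal A$ and $\mathcal A'$ amounts to reversing the signs of the corresponding ancilla quadratures, which leaves the ancilla state unchanged. Hence $\rho_{\mathcal A'\mathcal B}=\rho_{\mathcal{AB}}$. Perform one measurement on $\mathcal A$ and the other on $\mathcal A'$. The pair of outcomes, together with the conditional state of $\mathcal B$, is a local-hidden-state model for both measurements. This proves Result 2.

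The conclusion persists at finite damping. Set

$$
\Theta=\min_j\omega_j\bar n_j,\qquad \varpi=\sqrt{k+\|K_m\|}+\sqrt2(\kappa+N\gamma).
$$

Appendix B shows that, at every stable point,

$$
\Theta\ge\beta_++\alpha\varpi(\varpi+\gamma)\quad\Longrightarrow\quad V_\gamma\ge V.\tag{10}
$$

The true state is then the state (7) with classical random displacements added. These preserve Eq. (8), and they preserve the extension when $\mathcal A$ and $\mathcal A'$ are displaced equally. Condition (10) does not involve the couplings $\Lambda_j$.

We can now compare with Ref. [5], in units $\omega_m=1$.

*Optomechanical steering.* Figure 3 of Ref. [5] uses $\kappa=4.9/16$, $\gamma=10^{-5}$, $\lambda=0.02$ and $\bar n=100$, with $r=0$ or $0.4$. Here $\varpi(\varpi+\gamma)\le2k+2.43$, $\alpha\le e^{2r}/(4\Delta)$ and $\beta_+\le ke^{2r}/(4\Delta)$. Condition (10) therefore follows from

$$
e^{2r}(3\Delta^2+2.51)\le400\Delta .
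$$

For $0.015\le\Delta\le50$, all Gaussian steering is thus exactly zero, for both input directions and every stable coupling.

*Mechanical steering.* Figure 4 of Ref. [5] uses $\kappa=0.9$, $\gamma=0.1$, $\lambda=0.3$ and $\bar n=0.9$, with $r=0$ for CCW input. A second bound, proved in Appendix B, gives $\mathcal S^{1\to2}=\mathcal S^{2\to1}=0$ for this input, for $0<\Delta\le2.5$ and every stable coupling.

Within these ranges, the one-way and two-way steering reported there cannot be a property of a stable steady state of the stated equations. We have not identified the origin of the discrepancy.

Entanglement does survive, and Eq. (7) fixes its largest value (Appendix C).

**Result 3.** *For $\gamma=0$, or under condition (10), the entanglement between the optical mode and all the oscillators obeys*

$$
E_{\mathcal N}\le\ln\frac{4+e^{-4r}}{2+e^{-4r}}.\tag{11}
$$

*For every $N$ and $r$, the right side is the supremum over stable parameters at $\gamma=0$.*

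Phase matching is therefore not optimal. It restricts $E_{\mathcal N}$ to the value $\ln(5/3)\approx0.51$ found in Ref. [8], however strong the parametric pump. A deliberate mismatch with $e^{2r}=4$ raises the ceiling to $\ln(65/33)\approx0.68$, close to the limiting value $\ln2$.

The phase can also act as a complete switch at fixed squeezing strength (Appendix D).

**Result 4.** *(a) At $\phi=\pi/2$, the state (7) is fully separable for every $N$ and all couplings, provided that*

$$
\sinh2r-\frac{\kappa}{2\Delta}\cosh2r\ge\sqrt3.\tag{12}
$$

*(b) Take two degenerate oscillators and $e^{2r}=4$. On a nonempty open set of stable parameters with $\kappa,\gamma>0$, the steady state is genuinely tripartite entangled at $\phi=\pi$ and fully separable at $\phi=\pi/2$.*

Giving these two phases to the CCW and CW reservoirs produces genuine tripartite entanglement in one direction and no entanglement in the other. The example in Appendix D needs 6 dB of injected squeezing and no parametric pump. It does need strong coupling, $\Lambda_j\approx0.34\,\omega_m$.

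Finally, we restore steering. The form (7) arises because the light couples through the single quadrature $X$ in the frame where the squeezing is stationary. This happens because the coherent drive sits at half the pump frequency.

Let us instead pump at twice the cavity frequency $\omega_c$, centre the squeezed light at $\omega_c$, and drive at $\omega_c-\omega_m$. In the resolved-sideband limit the rotating-frame Hamiltonian is

$$
H'=\frac{i\chi\kappa}{4}(a^2-a^{\dagger2})+\sum_{j,l}h_{jl}b_j^\dagger b_l+\sum_jG_j(a^\dagger b_j+b_j^\dagger a).\tag{13}
$$

Here $0\le\chi<1$ is the pump amplitude relative to threshold, $h_{jj}=\omega_j-\omega_m$, and $h_{jl}=\lambda_{jl}/2$. Equation (2) now describes the injected light, with $\phi$ measured relative to the pump. The omitted terms include the idler generated from the drive. They vanish as $\kappa/\omega_m$, $G_j/\omega_m$ and $h_{jl}/\omega_m$ tend to zero at fixed $r$ and $\chi$.

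Choose a real orthonormal basis $o_1,\dots,o_N$ and nonzero rates $J_n$. Following Refs. [11,12], set

$$
G=J_0o_1,\qquad h=\sum_{n=1}^{N-1}J_n(o_no_{n+1}^T+o_{n+1}o_n^T).\tag{14}
$$

Let $\Pi_{\rm o}$ and $\Pi_{\rm e}$ project on the odd- and even-numbered basis vectors. Define

$$
m=\min_{\mathcal B}\Big|\sum_{j\in\mathcal B}(o_1)_j(o_2)_j\Big|,
$$

where $\mathcal B$ runs over the nonempty proper subsets of oscillators. Define $\sigma_-\le\sigma_+$ by

$$
\sigma_++\sigma_-=\frac{\cosh2r+\chi\sinh2r\cos\phi}{1-\chi^2},\qquad 4\sigma_+\sigma_-=\frac{1+\chi^2\sinh^22r\sin^2\phi}{1-\chi^2}.\tag{15}
$$

**Result 5.** *For $N\ge2$ and $\gamma=0$, the system (13), (14) is stable. Up to local phase rotations, its mechanical CM is*

$$
V_{qq}=\sigma_-\Pi_{\rm o}+\sigma_+\Pi_{\rm e},\qquad V_{pp}=\sigma_+\Pi_{\rm o}+\sigma_-\Pi_{\rm e},\qquad V_{qp}=0.\tag{16}
$$

*The state is fully separable if $\sigma_-\ge1/2$. It is genuinely $N$-partite steerable if $\sigma_-<m/2$, and then $\mathcal S\ge\ln[m/(2\sigma_-)]$ in both directions across every cut of the oscillators.*

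The proof is in Appendix E. To apply it, take

$$
o_{1,2}=\frac1{\sqrt2}\Big(1,\mp\frac1{\sqrt{N-1}},\dots,\mp\frac1{\sqrt{N-1}}\Big),
$$

for which $m=1/[2(N-1)]$. At $\phi=0$ we have $2\sigma_-=e^{-2r}/(1+\chi)$. Every cut then has

$$
\mathcal S^{\mathcal A\to\mathcal B},\ \mathcal S^{\mathcal B\to\mathcal A}\ \ge\ 2r+\ln\frac{1+\chi}{2(N-1)},\tag{17}
$$

and the steering is genuine whenever the right side is positive.

Since $\sigma_+\sigma_-\ge1/4$, the condition $\sigma_-\ge1/2$ is equivalent to $(2\sigma_+-1)(2\sigma_--1)\ge0$. At $\phi=\pi/2$ it reads

$$
\chi^2(\sinh^22r-1)\ge2(\cosh2r-1).\tag{18}
$$

For any $N$ and any $0<\chi<1$, a large enough $r$ satisfies Eq. (18) and makes Eq. (17) as large as desired. Two input directions that differ only in squeezing phase then give arbitrarily strong genuine steering and a fully separable state, respectively.

Both squeezing sources are needed. For $\chi=0$, Eq. (15) is independent of $\phi$, so the lattice and reservoir alone give no switch. For $r=0$ we have $(\sigma_+-\tfrac14)(\sigma_--\tfrac14)=\tfrac1{16}$. The state is then again a pure state after 50% loss, and Eq. (9) excludes Gaussian steering.

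The phase also controls the direction of pairwise steering. For $N=3$, write $u=o_2$ and

$$
\nu^2=\sigma_+\sigma_-,\qquad a_j^2=\nu^2+(\sigma_+-\sigma_-)^2u_j^2(1-u_j^2).
$$

Appendix E gives

$$
\mathcal S^{1\to2}=\max\Big[0,\frac12\ln\frac{a_1^2}{4\nu^2a_3^2}\Big],\qquad \mathcal S^{2\to1}=\max\Big[0,\frac12\ln\frac{a_2^2}{4\nu^2a_3^2}\Big].\tag{19}
$$

As an example, consider a string with uniform nearest-neighbour hopping,

$$
h=J\begin{pmatrix}-9&3&0\\3&8&3\\0&3&1\end{pmatrix},\qquad G\propto(-4,3,6).
$$

It has the form (14), with $u=(3,2,1)/\sqrt{14}$ and $m=6/\sqrt{854}$. For $\chi=3/5$ and $\cosh2r=5$ (about 10 dB), substitution in Eqs. (15) and (19) gives:

| $\phi$ | $a_1^2$ | $a_2^2$ | $4\nu^2a_3^2$ | Gaussian steering of the pair |
|---|---|---|---|---|
| $\pi/2$ | 14.3 | 13.1 | 103 | no-way |
| $\arcsin(1/3)$ | 33.9 | 30.2 | 31.7 | one-way, $1\to2$ |
| $0$ | 35.4 | 31.5 | 16.4 | two-way |

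The first state is fully separable, since Eq. (18) reads $8.28\ge8$. The last is genuinely tripartite steerable, since $\sigma_-<0.032$ while $m/2>0.10$.

These strict inequalities survive weak mechanical decoherence, because a stable Lyapunov equation depends continuously on its coefficients. Appendix E gives the thermal correction at $\phi=0$ and bounds it independently of $r$.

## IV. Conclusion

We have solved the linearized squeezed optomechanical model for any number of high-$Q$ oscillators. Its steady state has a balanced beam-splitter form, which forbids Gaussian steering and fixes a sharp entanglement ceiling. It still permits a phase-only switch of genuine tripartite entanglement. With the drive offset from half the pump frequency, the squeezing phase switches between full separability and genuine $N$-partite steering of unbounded strength, and it selects the pairwise steering regime.

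The no-steering result concerns the intracavity and mechanical modes. It does not cover output fields, three or more general measurements, or finite damping outside the stated conditions. The unbounded steering is derived in the resolved-sideband, high-$Q$ limit, and for large $N$ it requires engineered mechanical couplings, for example of the kind studied in Ref. [12].

## Appendix A: Derivation of the steady state

The eigenvalues $z$ of $A$ satisfy $(z^2+z\Gamma+K)v=0$ for some $v\ne0$. If $K$ is not positive definite, the least eigenvalue of $z^2+z\Gamma+K$ vanishes at some real $z\ge0$, and the system is not stable. If $K>0$, then

$$
z^2|v|^2+z\,v^\dagger\Gamma v+v^\dagger Kv=0\tag{A1}
$$

gives ${\rm Re}\,z<0$ unless $\Gamma v=0$. For $\gamma=0$, that exception occurs exactly when $K$ has an eigenvector with $v_0=0$. This proves the stability criterion.

Equation (5) gives

$$
\alpha=\frac{\Sigma_{XX}}{2\Delta},\qquad c_\pm=\frac{\Sigma_{XY}\pm\kappa\alpha}{2},\qquad \beta_+-\beta_-=\kappa(c_++c_-).\tag{A2}
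$$

The $xx$, $xy$ and $yy$ blocks of Eq. (7) are therefore

$$
Q=\alpha I+\beta_+K^{-1},\qquad C=-\kappa\alpha E,\qquad P=\alpha K+\beta_-E+\beta_+\Pi.\tag{A3}
$$

For $\gamma=0$, the three blocks of Eq. (6) are

$$
\begin{aligned}
2C+2\kappa\alpha E&=0,\\
P-QK-\kappa CE+2\kappa c_-E&=0,\\
-KC-CK-\kappa(EP+PE)+2\kappa\beta_-E&=0.
\end{aligned}
$$

The first is immediate. The left side of the second is $\kappa(c_--c_++\kappa\alpha)E=0$. The third follows from $EP+PE=\alpha(EK+KE)+2\beta_-E$. Stability makes the solution unique, which proves Result 1.

Suppose the system were stable with $\gamma=0$ and $\Delta<0$. Equation (3) would be an invertible complex change of variables, $K$ would be invertible, and the same algebra would apply. It gives $\langle y_j^2\rangle=\alpha\omega_j^2+\beta_+<0$, which is impossible. For $\Delta=0$, $X$ evolves autonomously and the oscillators are undamped.

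## Appendix B: Derivation of the bounds at finite damping

For stable $A$ and any symmetric matrix $V'$,

$$
V_\gamma-V'=\int_0^\infty e^{At}Re^{A^Tt}dt,\qquad R=AV'+V'A^T+D.\tag{B1}
$$

*Proof of Eq. (10).* Take $V'=V$, which is defined whenever $K>0$. By Appendix A and $C\Pi=0$, only the $yy$ block of $R$ is nonzero, and

$$
R_{yy}\ge2\gamma(\Theta-\beta_+)\Pi-\gamma\alpha(\Pi K+K\Pi).
$$

Fix a real vector $\xi$, and let $v(t)$ be the $y$ part of $e^{A^Tt}\xi$. It satisfies $\ddot v+\Gamma\dot v+Kv=0$. With $f=\Pi v$, we have $\Pi Kv=-\ddot f-\gamma\dot f$, so

$$
\xi^T(V_\gamma-V)\xi\ge2\gamma\int_0^\infty\big[(\Theta-\beta_+)|f|^2+\alpha f\cdot(\ddot f+\gamma\dot f)\big]dt.\tag{B2}
$$

We now need a Markov-type inequality for exponential sums (compare Ref. [19]), which we prove directly. Let $p$ be the characteristic polynomial of $A$. Let $\mathcal F\subset L^2(0,\infty)$ be the complex solution space of $p(d/dt)\psi=0$. It contains every component of $f$. Differentiation $\partial$ acts on $\mathcal F$ with the same eigenvalues $z_a$ as $A$.

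Choose an orthonormal basis $\psi_a$ in which $\partial$ is triangular. Integration by parts gives

$$
\partial_{ab}+\overline{\partial_{ba}}=-\overline{\psi_a(0)}\,\psi_b(0).
$$

With $\mu_a=-{\rm Re}\,z_a$, this implies $|\psi_a(0)|^2=2\mu_a$, and $|\partial_{ab}|^2=4\mu_a\mu_b$ above the diagonal. The squared Frobenius norm of $\partial-i\,{\rm diag}({\rm Im}\,z_a)$ is thus at most

$$
2\Big(\sum_a\mu_a\Big)^2=2(\kappa+N\gamma)^2 .
$$

By Eq. (A1), nonreal eigenvalues obey $|z_a|^2\le\|K\|$, and $K>0$ implies $\|K\|\le k+\|K_m\|$. Hence $\|\partial\|\le\varpi$. The right side of Eq. (B2) is then at least

$$
2\gamma\big[\Theta-\beta_+-\alpha\varpi(\varpi+\gamma)\big]\,\|f\|^2 ,
$$

which proves Eq. (10).

*Mechanical steering with colder baths.* The verification in Appendix A uses only the relation

$$
L_-=TL_+T^T,\qquad T=\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}.
$$

It therefore applies to any symmetric $L_+$. Build $V'$ from Eq. (7), keeping $c_+$ and replacing $\alpha,\beta_+$ by

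$$
\alpha'=\frac1{4w}\le\alpha,\qquad \beta'=\frac w4<\beta_+ ,
$$

with $w>0$. Then $L_--L_-'=T\,{\rm diag}(\alpha-\alpha',\beta_+-\beta')\,T^T\ge{\rm diag}(0,\beta_+-\beta')$. Writing $g_j=K_{0j}$, we obtain

$$
R\ge0\oplus\begin{pmatrix}2\kappa(\beta_+-\beta')&-\gamma\alpha'g^T\\-\gamma\alpha'g&2\gamma(\Theta-\beta'-\alpha'K_m)\end{pmatrix}.
$$

Since $K>0$ implies $|g|^2<k\|K_m\|$, this matrix is nonnegative if

$$
4\kappa(\beta_+-\beta')(\Theta-\beta'-\alpha'\|K_m\|)\ge\gamma\alpha'^2k\|K_m\|.\tag{B3}
$$

In that case $V_\gamma\ge V'$. By Eq. (A3), the mechanical block of $V'$ does not depend on $c_+$, so we may evaluate it at $c_+=0$. Because $\alpha'\beta'=1/16$, Eq. (9) then excludes Gaussian steering among the oscillators.

For the CCW parameters of Fig. 4 of Ref. [5], we have $\alpha=1/(4\Delta)$, $\beta_+=k/(4\Delta)$, $k=\Delta^2+0.2025$ and $\|K_m\|=1.3$. Condition (B3) becomes

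$$
3.6\,(k/\Delta-w)(3.6-w-1.3/w)\ge0.13\,k/w^2 .
$$

For $0<\Delta\le1/2$, take $w=1/2$. Since $k/\Delta\ge0.9$, the left side is at least $0.72$, while the right side is below $0.24$.

For $1/2\le\Delta\le5/2$, take $w=\Delta$. The condition is then

$$
0.729\,(3.6\Delta-\Delta^2-1.3)-0.13\,(\Delta^2+0.2025)\ge0 .
$$

This concave function exceeds $0.12$ at both endpoints, so it is positive on the whole interval.

## Appendix C: Derivation of the entanglement ceiling

Write $\Omega=\Omega_c+\Omega_m$ for the optical and mechanical parts. The inequality $\tilde\nu\ge\tau/4$ is equivalent to $V+\frac{i\tau}4(\Omega_m-\Omega_c)\ge0$. For $1\le\tau\le2$, split this matrix as

$$
\Big[W+\frac{i(\tau-1)}4\Omega\Big]+\Big[L_+\otimes\Pi+\frac i4\Omega_m\Big]+\Big[L_-\otimes E-\frac{i(2\tau-1)}4\Omega_c\Big].
$$

The second bracket is nonnegative. In the first, the Schur complement of $\alpha K$ is

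$$
\frac{\tau(2-\tau)}{16\alpha}K^{-1}\ \ge\ \frac{\tau(2-\tau)}{16\alpha k}E ,
$$

where $K^{-1}\ge E/k$ follows from the Cauchy-Schwarz inequality.

We may therefore move the amount $\tau(2-\tau)/(16\alpha k)$ from the $x_0x_0$ entry of the first bracket to that of the third, leaving the first nonnegative. The third becomes a $2\times2$ block with positive diagonal and determinant

$$
\frac{\tau}{16}\big[4(1-\tau)+\eta(2-\tau)\big],\qquad\eta=\frac{\beta_-}{\alpha k}.
$$

This vanishes at $\tau=(4+2\eta)/(4+\eta)$, so $2\tilde\nu\ge(2+\eta)/(4+\eta)$.

The number $\eta$ is the ratio of the input variances of two normalized quadratures, $(\Delta Y_{\rm in}-\kappa X_{\rm in}/2)/\sqrt k$ and $X_{\rm in}$. Hence $\eta\ge e^{-4r}$, which gives Eq. (11). The same matrix inequality holds for any $V_\gamma\ge V$.

For sharpness, take $N=1$, $\phi=\pi$ and $\kappa\to0$. Then $C\to0$, $\eta\to e^{-4r}$ and $\beta_\pm\to\beta=\eta\alpha\Delta^2$, with $\alpha\beta=1/16$. Now $\tilde\nu^{-2}$ is the largest eigenvalue of $Q^{-1}ZP^{-1}Z$, where $Z={\rm diag}(-1,1)$.

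Approach the stability boundary $K\to vv^T$, with $v=(\Delta,-\omega_1)$. There

$$
Q^{-1}\to\frac{vv^T}{\beta+\alpha|v|^2},\qquad P\to\beta I+\alpha vv^T .
$$

With $\zeta=\omega_1^2/\Delta^2$, it follows that

$$
\tilde\nu^2\to\frac{\beta(\beta+\alpha|v|^2)^2}{\beta|v|^2+4\alpha\Delta^2\omega_1^2}=\frac{(1+\eta+\zeta)^2}{16[\eta+(4+\eta)\zeta]} .
$$

The choice $\zeta=(4+3\eta+\eta^2)/(4+\eta)$ gives $2\tilde\nu\to(2+\eta)/(4+\eta)$.

For $N>1$, attach the remaining oscillators as an arbitrarily weakly coupled chain. This creates no dark mode, and Eq. (7) is continuous in $K>0$, so the same value is approached.

## Appendix D: Derivation of the entanglement switch

We first derive the variance criteria [3,16]. Let $F=s\cdot x$ and $F'=t\cdot y$, with real vectors $s,t$. In a product state across $\mathcal A|\mathcal B$, the variances of the two parts add. The Cauchy-Schwarz and uncertainty inequalities then give

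$$
\sqrt{{\rm Var}F\;{\rm Var}F'}\ge\frac12\Big|\sum_{j\in\mathcal A}s_jt_j\Big|+\frac12\Big|\sum_{j\in\mathcal B}s_jt_j\Big|.\tag{D1}
$$

In one component of a local-hidden-state model for $\mathcal A\to\mathcal B$, only $\mathcal B$ must be quantum, and the same argument gives the second term alone. Variances are concave under mixing, and the geometric mean is concave and increasing. Any such bound shared by all components therefore holds for their mixture.

*Part (a).* Subtract the positive matrix $\beta_+K^{-1}\oplus\alpha K$ from Eq. (A3). What remains is a direct sum of single-mode blocks with positive diagonals. Their determinants are $\frac1{16}+c_+^2$ for each oscillator and $\frac1{16}+c_+(c_+-2\kappa\alpha)$ for the light.

If $c_+\le-\sqrt3/4$, all these determinants are at least $1/4$, so the blocks are physical CMs. The state is then a mixture of displaced product states. At $\phi=\pi/2$, Eq. (A2) turns this condition into Eq. (12).

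*Part (b).* Let $u=(1,1,1)/\sqrt3$, and define

$$
U={\rm tr}[(I-uu^T)Q],\qquad U'=u^TPu .
$$

For the cut $i|jl$, take $s=(2e_i-e_j-e_l)/\sqrt6$ and $t=u$ in Eq. (D1). Since $U\ge s^TQs$, we get $\sqrt{UU'}\ge\sqrt2/3$. The bound is the same for all three cuts, so $UU'<2/9$ implies genuine tripartite entanglement.

Take $\Delta=\omega_1=\omega_2=1$ and $\sqrt2\Lambda_1=\sqrt2\Lambda_2=-\lambda=(1-\epsilon)/2$. At $\kappa=0$,

$$
K=\epsilon\,uu^T+\frac{3-\epsilon}{2}(I-uu^T).
$$

At $\phi=\pi$, with $\eta=e^{-4r}$, Eq. (A3) gives

$$
UU'=\frac18\Big(1+\frac{2\eta}{3-\epsilon}\Big)\Big(1+\frac\epsilon\eta\Big).
$$

For $\eta=1/16$ and $\epsilon=1/32$, this equals $297/1520<2/9$. Equation (12) also holds strictly, because $\sinh2r=15/8>\sqrt3$.

Both strict inequalities persist when $\kappa$ is made slightly positive and $\Lambda_1$ slightly different from $\Lambda_2$. A dark mode requires $(\Lambda_1,\Lambda_2)$ to be orthogonal to an eigenvector $(1,\pm1)$ of $K_m$, so the perturbed system is stable. Continuity of Eq. (6) extends both conclusions to a neighbourhood with small $\gamma>0$.

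## Appendix E: Derivation of the steering switch

Set $d_0=a$ and $d_n=i^n\,o_n\cdot b$. The hopping terms of Eq. (13) give

$$
\dot d_n=J_{n-1}d_{n-1}-J_nd_{n+1},\qquad J_{-1}=J_N=0 .
$$

Their generator $\mathcal J$ is real and antisymmetric. The vectors of $X$ and $Y$ quadratures of the $d_n$ therefore evolve separately, with drifts

$$
A_X=\mathcal J-\frac\kappa2(1+\chi)E,\qquad A_Y=\mathcal J-\frac\kappa2(1-\chi)E .
$$

An eigenvector $v$ with eigenvalue $z$ obeys $({\rm Re}\,z)|v|^2=-\frac\kappa2(1\pm\chi)|v_0|^2$. If $v_0=0$, the recursion forces $v=0$. Both drifts are thus stable.

Because $\mathcal J+\mathcal J^T=0$, each block of the Lyapunov equation is solved by a multiple of the identity. The stationary CM is $\sigma\otimes I$, with

$$
\sigma=\begin{pmatrix}\Sigma_{XX}/(1+\chi)&\Sigma_{XY}\\\Sigma_{XY}&\Sigma_{YY}/(1-\chi)\end{pmatrix}.\tag{E1}
$$

Its trace and determinant give Eq. (15). Undoing the factors $i^n$ exchanges the principal axes of the odd collective modes relative to the even ones. A common phase rotation of all the oscillators then gives Eq. (16).

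If $\sigma_-\ge1/2$, the CM is at least $I/2$. The state is a mixture of coherent states and is fully separable.

In general, ${\rm Var}(o_1\cdot q)={\rm Var}(o_2\cdot p)=\sigma_-$. By the steering form of Eq. (D1), any mixture of local-hidden-state models requires $\sigma_-\ge m/2$. This proves the criterion for genuine steering.

For a given cut, let $M$ be the Schur complement on $\mathcal B$, with least symplectic eigenvalue $\nu_{\min}$. A Schur complement minimizes the variance over all linear corrections from $\mathcal A$. The $\mathcal B$ parts of $o_1\cdot q$ and $o_2\cdot p$ therefore have variances at most $\sigma_-$ in $M$. Since $M+i\nu_{\min}\Omega_{\mathcal B}\ge0$, the geometric mean of these variances is at least $m\nu_{\min}$. Hence

$$
\mathcal S\ge-\ln2\nu_{\min}\ge\ln\frac{m}{2\sigma_-},
$$

which completes the proof of Result 5.

For $N=3$ we have $\Pi_{\rm e}=uu^T$. With $\delta=\sigma_+-\sigma_-$, the CM of oscillator $j$ has determinant

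$$
(\sigma_-+\delta u_j^2)(\sigma_+-\delta u_j^2)=a_j^2 .
$$

The $q$ and $p$ blocks of the pair $(1,2)$ have determinants $\sigma_-(\sigma_+-\delta u_3^2)$ and $\sigma_+(\sigma_-+\delta u_3^2)$. Their product is $\nu^2a_3^2$, and Eq. (19) follows.

With equal mechanical baths, $A_X$ gains the term $-\gamma\Pi/2$, and its diffusion gains $\gamma(\bar n+\frac12)\Pi$. At $\phi=0$, both observables in the criterion belong to the $X$ sector, whose CM is exactly

$$
\sigma_-I+\gamma\big(\bar n+\tfrac12-\sigma_-\big)\mathcal T,\qquad\mathcal T=\int_0^\infty e^{A_Xt}\,\Pi\,e^{A_X^Tt}dt .
$$

The matrix $\mathcal T$ is independent of $r$ and stays finite as $\gamma\to0$. At this phase, the steering bounds of Result 5 therefore hold with $\sigma_-$ replaced by $\sigma_-+\gamma(\bar n+\frac12)\|\mathcal T\|$.
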